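\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{dsfont}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\T}{\widehat{F}_{\alpha}}
\newcommand{\one}{\mathds{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dmu}{\,\mathrm{d}\mu_{\alpha}}

\begin{document}

\title[Elementary asymptotics of the $\alpha$-Farey transfer operator]{On an elementary approach to the asymptotics of the $\alpha$-Farey transfer operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kautzsch, Kesseb\"ohmer, Samuel and Stratmann on the convergence, and the failure of convergence, of normalised iterates of the transfer operator of a $\delta$-expansive $\alpha$-Farey map. Operator renewal theory, spectral theory and Fourier analysis are not used, and no renewal theorem is quoted. The required renewal asymptotic is obtained from Karamata's theorems by taking two weighted averages, and positivity carries it over to general observables. The argument covers every $\delta \in (0,1]$. We also correct the constant in the original statement.
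\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The transfer operator of an interval map describes how densities evolve under iteration. For a smooth, mixing, uniformly expanding map, regular densities settle down to an invariant one. An indifferent fixed point can change this picture. Orbits then alternate between long stays near the fixed point and chaotic bursts, as in the intermittent systems of \cite{PM}, and the natural invariant measure may be infinite. In that case the iterates of the transfer operator tend to zero away from the fixed point, and one asks for their exact rate of decay. The $\alpha$-Farey maps of \cite{KMS} form a piecewise linear family in which this question can be studied in detail.

For a class of smooth maps the rate was found by Thaler \cite{T}. Melbourne and Terhesiu \cite{MT} treated much more general systems by joining the operator renewal theory of Sarig \cite{S} and Gou\"ezel \cite{G04} to the Fourier methods of Garsia and Lamperti \cite{GL} and Erickson \cite{E}. Small tail exponents were handled by Doney \cite{D} for scalar sequences and by Gou\"ezel \cite{G11} for operators. Observables whose support reaches the fixed point need extra care. Kautzsch, Kesseb\"ohmer, Samuel and Stratmann \cite[Theorem 1.3]{KKSS} showed, for $\alpha$-Farey maps, that the expected asymptotic can fail for such observables, and they gave two sufficient conditions for it to hold. Their work led to the erratum \cite{MTe}; see \cite{KKS} for subsequent results on the classical Farey map.

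The proof in \cite{KKSS} is the only one of that theorem known to us. It verifies a spectral gap and an aperiodicity condition for the induced operator, applies the operator renewal theorem \cite[Theorem 2.1]{MT}, and then makes separate estimates for each of the three assertions. For the counterexample it also uses pointwise dual ergodicity. Here we give a proof whose only input beyond basic analysis is the textbook material on regular variation in Lemma~\ref{lem:RV}, which is needed in \cite{KKSS} as well.

We keep the notation of \cite{KKSS}. Let $1 = t_{1} > t_{2} > \cdots$ tend to zero, with $\sum_{n} t_{n} = \infty$. The intervals $A_{n} \coloneqq [t_{n+1}, t_{n})$ have lengths $a_{n} \coloneqq t_{n} - t_{n+1}$ and are the atoms of a partition $\alpha$ of $(0,1)$. The \textit{$\alpha$-Farey map} $F_{\alpha} \colon [0,1] \to [0,1]$ fixes $0$, equals $(1-x)/a_{1}$ on $\overline{A}_{1} = [t_{2},1]$, and sends each $A_{n+1}$ onto $A_{n}$ by an increasing affine map. It has two inverse branches. The first, $F_{\alpha,0}$, sends $A_{n}$ affinely onto $A_{n+1}$, fixes $0$ and sends $1$ to $t_{2}$. The second is $F_{\alpha,1}(x) = 1 - a_{1}x$. The invariant measure $\mu_{\alpha}$ has density
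\[
h_{\alpha} \coloneqq \sum_{n \in \N} \frac{t_{n}}{a_{n}} \one_{A_{n}}
\]
with respect to Lebesgue measure, so that $\mu_{\alpha}(A_{n}) = t_{n}$. The \textit{wandering rate} is $w_{n} \coloneqq t_{1} + \dots + t_{n}$. Given $\delta \in (0,1]$, the system is called \textit{$\delta$-expansive} when $a_{n} = \delta\, l(n) n^{-1-\delta}$ with $l$ slowly varying. For $\delta = 1$, the wandering rate is called \textit{moderately increasing} when $\sup_{n} w_{n} / w_{\lceil n / w_{n}^{2} \rceil} < \infty$.

The \textit{$\alpha$-Farey transfer operator} is defined pointwise by
\begin{equation}\label{eq:T}
\T(v)(x) \coloneqq \frac{t_{k+1}}{t_{k}}\, v(F_{\alpha,0}(x)) + \frac{a_{k}}{t_{k}}\, v(F_{\alpha,1}(x)) \qquad (x \in A_{k}).
\end{equation}
It is positive and linear, and a change of variables on each atom shows that it preserves $\mu_{\alpha}$-integrals. We put $\T(v)(0) \coloneqq 0$. At $x = 1$ we use \eqref{eq:T} with $k = 1$, as is done in the proof of \cite[Lemma 2.3]{KKSS}. This gives
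\begin{equation}\label{eq:one}
\T^{n+1}(v)(1) = \T^{n}(v)(t_{2}) \qquad (n \geq 0).
\end{equation}
Both branches map $(0,1]$ into $(0,1)$, so the values $v(0)$ and $v(1)$ have no effect on $\T(v)$.

The level sets of the first return time to $\overline{A}_{1}$ divide $A_{1}$ into the intervals $F_{\alpha,1}(\overline{A}_{1})$ and $F_{\alpha,1}(A_{n})$, $n \geq 2$. Let $D_{\alpha}(f)$ be the supremum of the Lipschitz constants of $f$ on these intervals. The space $\mathcal{B}_{\alpha}$ consists of the bounded functions $f$ which vanish off $\overline{A}_{1}$ and have $D_{\alpha}(f) < \infty$. The class $\mathcal{A}_{\alpha}$ consists of the bounded $\mu_{\alpha}$-integrable functions $v$ such that $\T^{k-1}(v \cdot \one_{A_{k}}) \in \mathcal{B}_{\alpha}$ for every $k \in \N$. Finally, set
\[
\gamma_{\delta} \coloneqq \frac{1}{\Gamma(\delta)\Gamma(2-\delta)}.
\]

We can now state the two results to be proved. The first is the extension theorem \cite[Theorem 1.1]{KKSS}, and the second is the main theorem.

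\begin{theorem}\label{thm:ext}
Consider any $\alpha$-Farey system. If $w_{n}\T^{n}(v)$ tends to a constant uniformly on $A_{1}$, then it tends to that constant uniformly on every compact subset of $(0,1]$. The implication remains true if, on both sides, uniform convergence is only required off a null set.
\end{theorem}

\begin{theorem}\label{thm:main}
Consider a $\delta$-expansive $\alpha$-Farey system.
\begin{enumerate}[label={\textup{(\roman*)}},leftmargin=*]
\item\label{i} Suppose that $\delta = 1$ and that $(w_{n})$ is moderately increasing. Every $v \in \mathcal{A}_{\alpha}$ with
\begin{equation}\label{eq:sum}
\sum_{k=1}^{\infty} \lVert \T^{k-1}(v \cdot \one_{A_{k}}) \rVert_{\infty} < \infty
\end{equation}
satisfies $w_{n}\T^{n}(v) \to \int v \dmu$ uniformly on compact subsets of $(0,1]$.
\item\label{ii} Suppose that $\delta \in (0,1]$, and let $v$ be a Lebesgue integrable function such that
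\begin{enumerate}[label={\textup{(\alph*)}},leftmargin=*]
\item $D_{\alpha}(\one_{A_{1}} \cdot \T^{k-1}(v \cdot \one_{A_{k}}))$ is finite for every $k \in \N$, and
\item $\lVert v \cdot \one_{A_{k}} \rVert_{\infty} \leq c k^{\eta}$ for some $c > 0$, some $\eta \in (0,\delta)$ and every $k \in \N$.
\end{enumerate}
Then $w_{n}\T^{n}(v/h_{\alpha}) \to \gamma_{\delta} \int v/h_{\alpha} \dmu$ uniformly on compact subsets of $(0,1]$.
\item\label{iii} Suppose that $\delta \in (0,1)$. Then some strictly positive $v \in \mathcal{A}_{\alpha}$ is locally constant (that is, constant on each atom of $\alpha$), is Riemann integrable, has bounded variation, fulfils \eqref{eq:sum}, and satisfies at every $x \in \overline{A}_{1}$
\[
\liminf_{n \to \infty} w_{n}\T^{n}(v)(x) = \gamma_{\delta} \int v \dmu,
\qquad
\limsup_{n \to \infty} w_{n}\T^{n}(v)(x) = +\infty.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
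In \cite{KKSS}, parts \ref{ii} and \ref{iii} are restricted to $\delta > 1/2$, and the numbers in (a) are required to be bounded in $k$. Neither restriction is needed below.
\end{remark}

\begin{remark}\label{rmk:constant}
The constant printed in \cite[Theorem 1.3]{KKSS} is $(\Gamma(1+\delta)\Gamma(2-\delta))^{-1} = \gamma_{\delta}/\delta$. This is the constant for the Ces\`aro means, see \eqref{eq:renewal}, and for $\delta < 1$ it has to be replaced by $\gamma_{\delta}$. As a direct check, take $\sum_{n} a_{n}s^{n} = 1 - (1-s)^{\delta}$. By Lemma~\ref{lem:formulae}, the value of $\T^{n}(\one_{A_{1}})$ on $A_{1}$ is the $n$-th Taylor coefficient of $(1-s)^{-\delta}$, while $w_{n+1}$ is that of $(1-s)^{\delta-2}$. These are asymptotic to $n^{\delta-1}/\Gamma(\delta)$ and $n^{1-\delta}/\Gamma(2-\delta)$ respectively. The value $\gamma_{\delta}$ agrees with \cite[Theorem 1]{KMS} and \cite[Theorem 2.1]{MT}.
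\end{remark}

The paper is arranged as follows. In Section~\ref{sec:system} we express the iterates on step functions through a renewal sequence, determine its asymptotics, and deduce a lower bound for non-negative observables. Section~\ref{sec:ext} contains the proof of Theorem~\ref{thm:ext}. In Section~\ref{sec:main} we obtain parts \ref{i} and \ref{ii} of Theorem~\ref{thm:main} from one criterion, and then construct the observable of part \ref{iii}. We first record what is owed to earlier work.

\begin{remark}
The link between $\alpha$-Farey maps and scalar renewal sequences is from \cite{KMS}. The statement of Proposition~\ref{prop:renewal} is a special case of the strong renewal theorems of \cite{GL,E,D}. Our proof of it is short because $\delta$-expansiveness makes $a_{n}$ itself regularly varying, and not just $t_{n}$. Differentiating the renewal equation is an old device, which we recall for instance from Nagaev's work \cite{N} on the exponent zero. We have not seen the ensuing double averaging elsewhere.

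Approximating Riemann integrable observables by means of positivity is standard, see \cite{T,MT}, and the passage from a lower bound to a limit imitates the usual deduction of dominated convergence from Fatou's lemma. The convolution estimate in Proposition~\ref{prop:criterion} is a variant of the key renewal theorem \cite[Theorem 3]{E}. The induction in Section~\ref{sec:ext}, the cut-off $n/w_{n}^{2}$, and the idea of building a counterexample from blocks of consecutive atoms are taken from \cite{KKSS}. Comparing the lower limit with Ces\`aro means goes back to \cite{GL}. Unlike the method of \cite{MT}, ours depends on the piecewise linearity of the map.
\end{remark}

\begin{notation}
We write $x_{n} \sim y_{n}$ when $x_{n}/y_{n} \to 1$. The norm $\lVert \cdot \rVert_{\infty}$ is the supremum over all points. Observables are real-valued; complex ones are covered by treating real and imaginary parts separately.
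\end{notation}

\section{The $\alpha$-Farey system and its renewal sequence}\label{sec:system}

Since $(t_{n})$ decreases to zero and is not summable, we have
\begin{equation}\label{eq:w}
w_{n} \to \infty, \qquad w_{n}/n \to 0, \qquad n t_{n} \leq w_{n}, \qquad w_{2n} \leq 2w_{n}, \qquad w_{n+1} \sim w_{n}.
\end{equation}
The next lemma lists the results that we quote.

\begin{lemma}\label{lem:RV}
Let $L$ be a positive slowly varying function.
\begin{enumerate}[label={\textup{(\roman*)}},leftmargin=*]
\item\label{RV1} \textup{\cite[Proposition 1.3.6]{BGT}} For each $\varepsilon > 0$, we have $n^{-\varepsilon}L(n) \to 0$ and $n^{\varepsilon}L(n) \to \infty$.
\item\label{RV2} \textup{\cite[Propositions 1.5.8--1.5.10]{BGT}} If $a_{n} = \delta\, l(n)n^{-1-\delta}$ with $\delta \in (0,1]$ and $l$ slowly varying, then $t_{n+1} \sim t_{n} \sim l(n)n^{-\delta}$, and $n^{\delta-1}w_{n}$ is slowly varying.
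\item\label{RV3} \textup{\cite[Corollary 1.7.3]{BGT}} Let $\rho \geq 0$, and let $q(s) = \sum_{n \geq 0} q_{n}s^{n}$ have non-negative coefficients and converge on $[0,1)$. Then
\[
\sum_{k=0}^{n} q_{k} \sim \frac{n^{\rho}L(n)}{\Gamma(1+\rho)} \ \ (n \to \infty)
\quad \Longleftrightarrow \quad
q(s) \sim \frac{L(1/(1-s))}{(1-s)^{\rho}} \ \ (s \uparrow 1).
\]
\end{enumerate}
\end{lemma}

Define the renewal sequence of $(a_{n})$ and its partial sums by
\[
u_{0} \coloneqq 1, \qquad u_{n} \coloneqq \sum_{k=1}^{n} a_{k}u_{n-k} \quad (n \in \N), \qquad U_{n} \coloneqq \sum_{k=0}^{n} u_{k}.
\]
By induction, $0 < u_{n} \leq 1$. A \textit{cylinder of order $m \geq 0$} is the image of $A_{1}$ under a composition of $m$ inverse branches. For example, $A_{k}$ is a cylinder of order $k-1$.

\begin{lemma}\label{lem:formulae}
For every function $v$ and every $k \in \N$,
\begin{equation}\label{eq:atom}
\T^{k-1}(v \cdot \one_{A_{k}}) = t_{k}\, (v \circ F_{\alpha,0}^{k-1}) \cdot \one_{A_{1}}.
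\end{equation}
If $g = \sum_{k} (b_{k}/t_{k}) \one_{A_{k}}$ on $(0,1)$ for some real numbers $b_{k}$, and if $C$ is a cylinder of order $m$, then at every point of $A_{1}$,
\begin{align}
\T^{n-1}(g) &= \sum_{k=1}^{n} b_{k}u_{n-k} && (n \geq 1), \label{eq:step}\\
\T^{n}(\one_{C}) &= \mu_{\alpha}(C)\, u_{n-m} && (n \geq m). \label{eq:cyl}
\end{align}
\end{lemma}

\begin{proof}
If $f$ vanishes off $A_{j+1}$ for some $j \in \N$, then $\T(f) = (t_{j+1}/t_{j}) f \circ F_{\alpha,0}$, and this function vanishes off $A_{j}$. Iterating gives \eqref{eq:atom}.

A composition of $n-1$ inverse branches maps $A_{1}$ into $A_{1} \cup \dots \cup A_{n}$. Hence \eqref{eq:atom} yields $\T^{n-1}(g) = \sum_{k=1}^{n} b_{k}\T^{n-k}(\one_{A_{1}})$ on $A_{1}$. For the function $g = \T(\one_{A_{1}})$ we have $b_{k} = a_{k}$, so $\T^{n}(\one_{A_{1}})$ obeys on $A_{1}$ the recursion which defines $u_{n}$. Thus $\T^{n}(\one_{A_{1}}) = u_{n}$ on $A_{1}$, and \eqref{eq:step} follows.

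On $(0,1)$ the two branches are injective and have disjoint images. So if $J$ is an interval inside an atom, then so is $F_{\alpha,i}(J)$, and $\T(\one_{F_{\alpha,i}(J)})$ is a constant multiple of $\one_{J}$ on $(0,1)$. Consequently $\T^{m}(\one_{C})$ is a constant multiple of $\one_{A_{1}}$ on $(0,1)$. Integration shows that the constant is $\mu_{\alpha}(C)$, and \eqref{eq:cyl} follows.
\end{proof}

For the rest of this section the system is $\delta$-expansive, with $\delta \in (0,1]$.

\begin{proposition}\label{prop:renewal}
We have
\begin{equation}\label{eq:renewal}
U_{n} \sim \frac{\gamma_{\delta}}{\delta} \cdot \frac{n}{w_{n}}
\qquad \text{and} \qquad
u_{n} \sim \frac{\gamma_{\delta}}{w_{n}}.
\end{equation}
\end{proposition}

\begin{proof}
Put $a_{0} \coloneqq 0$, and for $s \in [0,1)$ let $a(s)$, $u(s)$ and $t(s)$ be the generating functions of $(a_{n})_{n \geq 0}$, $(u_{n})_{n \geq 0}$ and $(t_{n+1})_{n \geq 0}$. The definitions give $u(s) = 1/(1-a(s))$ and $(1-s)t(s) = 1-a(s)$. Therefore
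\begin{equation}\label{eq:gf}
t(s)u(s) = \frac{1}{1-s}
\qquad \text{and} \qquad
s u'(s) = \bigl( s a'(s) u(s) \bigr)\, u(s).
\end{equation}
Write $w_{n} \sim n^{1-\delta}L(n)$ with $L$ slowly varying. Lemma~\ref{lem:RV}\ref{RV3}, applied to $t(s)$, gives
\[
u(s) = \frac{1}{(1-s)t(s)} \sim \frac{(1-s)^{-\delta}}{\Gamma(2-\delta)L(1/(1-s))}.
\]
Applied to $u(s)$, it now gives the first assertion. In particular, $U_{n} \to \infty$ and $U_{n}/n \to 0$.

It remains to show that $n u_{n}/U_{n} \to \delta$. The numbers $r_{k} \coloneqq k a_{k}/t_{k+1}$ tend to $\delta$ by Lemma~\ref{lem:RV}\ref{RV2}. Let $d_{n}$ be the $n$-th coefficient of $s a'(s)u(s)$. This definition and \eqref{eq:gf} read
\[
\sum_{k=0}^{n} t_{k+1}u_{n-k} = 1,
\qquad
d_{n} = \sum_{k=0}^{n} t_{k+1}u_{n-k}\, r_{k},
\qquad
\frac{n u_{n}}{U_{n}} = \sum_{k=0}^{n} \frac{u_{n-k}}{U_{n}}\, d_{k}.
\]
So $d_{n}$ is a weighted average of $r_{0}, \dots, r_{n}$, and $n u_{n}/U_{n}$ is a weighted average of $d_{0}, \dots, d_{n}$. It follows first that $u_{n} \leq (U_{n}/n) \sup_{k} r_{k} \to 0$. Hence, in both averages, the weight of each fixed index $k$ tends to zero as $n \to \infty$. Averages with this property preserve limits. Thus $d_{n} \to \delta$, and then $n u_{n}/U_{n} \to \delta$.
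\end{proof}

\begin{lemma}\label{lem:lower}
If $f$ is non-negative on $(0,1)$ and continuous at almost every point, then
\[
\liminf_{n \to \infty}\, \inf_{A_{1}} w_{n}\T^{n}(f) \geq \gamma_{\delta} \int f \dmu.
\]
\end{lemma}

\begin{proof}
The map $\psi_{k} \coloneqq F_{\alpha,0}^{k-1} \circ F_{\alpha,1}$ sends $(0,1)$ affinely onto the interior of $A_{k}$. Let $\mathcal{C}_{1} \coloneqq \alpha$ and $\mathcal{C}_{r+1} \coloneqq \{ \psi_{k}(C) : k \in \N,\ C \in \mathcal{C}_{r} \}$. By induction, the members of $\mathcal{C}_{r}$ are disjoint cylinders of length at most $(\max_{k} a_{k})^{r}$ which cover $(0,1)$ up to a countable set. As $\max_{k} a_{k} < 1$, the functions
\[
f_{r} \coloneqq \sum_{C \in \mathcal{C}_{r}} \bigl( \inf_{C} f \bigr) \one_{C}
\]
converge to $f$ almost everywhere. By \eqref{eq:cyl} and \eqref{eq:renewal}, $w_{n}\T^{n}(\one_{C}) \to \gamma_{\delta}\mu_{\alpha}(C)$ uniformly on $A_{1}$ for each cylinder $C$. On $(0,1)$ the function $f$ dominates every finite partial sum of $f_{r}$. By positivity, the lower limit in question is therefore at least $\gamma_{\delta} \int f_{r} \dmu$. Now let $r \to \infty$ and use Fatou's lemma.
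\end{proof}

\section{From $A_{1}$ to compact sets: Proof of Theorem~\ref{thm:ext}}\label{sec:ext}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Call the constant $\kappa$. For $x \in A_{k}$ we have $F_{\alpha,1}(x) \in A_{1}$, and \eqref{eq:T} gives
\[
t_{k+1}\, w_{n}\T^{n}(v)(F_{\alpha,0}(x)) = t_{k}\, w_{n}\T^{n+1}(v)(x) - a_{k}\, w_{n}\T^{n}(v)(F_{\alpha,1}(x)).
\]
Suppose that $w_{n}\T^{n}(v) \to \kappa$ uniformly on $A_{k}$. Since $w_{n} \sim w_{n+1}$, the right-hand side tends uniformly to $(t_{k} - a_{k})\kappa = t_{k+1}\kappa$. This is uniform convergence to $\kappa$ on $F_{\alpha,0}(A_{k}) = A_{k+1}$. By induction it holds on every atom, and \eqref{eq:one} takes care of the point $1$. A compact subset of $(0,1]$ meets only finitely many atoms, so the first assertion follows. Both branches are affine and injective on each atom, so the same induction works modulo null sets.
\end{proof}

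\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Both convergence statements are cases of the following criterion.

\begin{proposition}\label{prop:criterion}
Let the system be $\delta$-expansive, with $\delta \in (0,1]$. Let $f$ be continuous at almost every point, and let the numbers $b_{k} \coloneqq t_{k} \lVert f \cdot \one_{A_{k}} \rVert_{\infty}$ have a finite sum. Suppose that there are $m_{n} \in \N$ with
\begin{equation}\label{eq:criterion}
\sup_{n \in \N} \frac{w_{n}}{w_{m_{n}}} < \infty
\qquad \text{and} \qquad
\lim_{n \to \infty} m_{n} \max_{n/2 < k \leq n} b_{k} = 0.
\end{equation}
Then $w_{n}\T^{n}(f) \to \gamma_{\delta} \int f \dmu$ uniformly on compact subsets of $(0,1]$.
\end{proposition}

\begin{proof}
The step function $g \coloneqq \sum_{k} (b_{k}/t_{k}) \one_{A_{k}}$ dominates $\lvert f \rvert$ on $(0,1)$, and $\int g \dmu = \sum_{k} b_{k}$. We first treat $g$, by splitting the sum in \eqref{eq:step} at $n/2$. By \eqref{eq:renewal} there is a constant $K$ with $u_{j} \leq K/w_{j}$ and $U_{j} \leq Kj/w_{j}$ for all $j \in \N$.

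For $k \leq n/2$ we have $w_{n}u_{n-k} \leq 2w_{n-k}u_{n-k} \leq 2K$ by \eqref{eq:w}, and $w_{n}u_{n-k} \to \gamma_{\delta}$ for fixed $k$. Dominated convergence gives
\[
w_{n} \sum_{k \leq n/2} b_{k}u_{n-k} \to \gamma_{\delta} \int g \dmu.
\]
In the remaining terms we distinguish between $n-k \leq m_{n}$ and $n-k > m_{n}$, and obtain
\[
w_{n} \sum_{n/2 < k \leq n} b_{k}u_{n-k}
\leq K \frac{w_{n}}{w_{m_{n}}} \biggl( m_{n} \max_{n/2 < k \leq n} b_{k} + \sum_{k > n/2} b_{k} \biggr) \to 0.
\]
Since $w_{n} \sim w_{n-1}$, it follows that $w_{n}\T^{n}(g)$, which is constant on $A_{1}$, tends to $\gamma_{\delta} \int g \dmu$ there.

Now apply Lemma~\ref{lem:lower} to $g + f$ and to $g - f$, and subtract the limit just found. For both signs this gives
\[
\liminf_{n \to \infty}\, \inf_{A_{1}} \bigl( \pm w_{n}\T^{n}(f) \bigr) \geq \pm \gamma_{\delta} \int f \dmu,
\]
which is uniform convergence on $A_{1}$. Theorem~\ref{thm:ext} extends it to compact subsets of $(0,1]$.
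\end{proof}

In parts \ref{i} and \ref{ii} the continuity assumption is automatic. Indeed, by \eqref{eq:atom}, the hypotheses make each $v \circ F_{\alpha,0}^{k-1}$ Lipschitz on each of the countably many intervals which define $D_{\alpha}$. Hence $v$, and with it $v/h_{\alpha}$, is continuous at all but countably many points.

\subsection{Asymptotics for $\delta = 1$}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{i}]
Take $f = v$ and $m_{n} = \lceil n/w_{n}^{2} \rceil$. By \eqref{eq:atom}, condition \eqref{eq:sum} says that $\sum_{k} b_{k} < \infty$. The first half of \eqref{eq:criterion} is the definition of moderate increase. For $n/2 < k \leq n$ we have $t_{k} \leq w_{k}/k \leq 2w_{n}/n$, and so
\[
m_{n} \max_{n/2 < k \leq n} b_{k} \leq 2 \lVert v \rVert_{\infty} \Bigl( \frac{1}{w_{n}} + \frac{w_{n}}{n} \Bigr) \to 0.
\]
Proposition~\ref{prop:criterion} applies, and $\gamma_{1} = 1$.
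\end{proof}

\subsection{Asymptotics for $\delta \in (0,1]$}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{ii}]
Take $f = v/h_{\alpha}$ and $m_{n} = n$, and fix $\varepsilon \in (0, \delta - \eta)$. By (b) and Lemma~\ref{lem:RV}\ref{RV1},
\[
b_{k} = a_{k} \lVert v \cdot \one_{A_{k}} \rVert_{\infty} \leq c\, \delta\, l(k) k^{\eta - 1 - \delta} = O(k^{-1-\varepsilon}).
\]
Thus $(b_{k})$ is summable, \eqref{eq:criterion} holds, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\subsection{A counterexample for $\delta \in (0,1)$}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{iii}]
For $N \in \N$, let $m = m(N) \coloneqq \lceil 1/t_{N} \rceil$, and consider the interval $B_{N} \coloneqq A_{N} \cup \dots \cup A_{N+m}$. Then $\mu_{\alpha}(B_{N}) \leq (m+1)t_{N} \leq 3$. As $N \to \infty$ we have $m \to \infty$, and $m/N \to 0$ because $\delta < 1$. Since $(w_{n})$ is increasing and regularly varying of positive order $1-\delta$, this forces $w_{N}/w_{m} \to \infty$. By \eqref{eq:step} and \eqref{eq:renewal}, for large $N$ we have on $A_{1}$ that
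\begin{equation}\label{eq:block}
w_{N+m-1}\T^{N+m-1}(\one_{B_{N}}) \geq w_{N}\, t_{2N}\, U_{m} \sim \frac{\gamma_{\delta}}{2^{\delta}\delta} \cdot \frac{w_{N}}{w_{m}} \to \infty.
\end{equation}
Choose $N_{1} < N_{2} < \cdots$ so that the left-hand side of \eqref{eq:block} is at least $4^{i}$ for $N = N_{i}$. Define
\[
v \coloneqq \sum_{i=1}^{\infty} 2^{-i} \bigl( \one_{A_{i}} + \one_{B_{N_{i}}} \bigr) \quad \text{on } (0,1),
\qquad
v(0) \coloneqq v(1) \coloneqq v(t_{2}).
\]
Then $0 < v \leq 2$, the function $v$ is constant on each atom, and $\int v \dmu \leq 4$. Its variation on $(0,1)$ is at most $4$, so it has bounded variation on $[0,1]$ and is Riemann integrable. Let $b_{k}/t_{k}$ be its value on $A_{k}$. By \eqref{eq:atom} we have $\T^{k-1}(v \cdot \one_{A_{k}}) = b_{k}\one_{A_{1}}$, and $\sum_{k} b_{k} = \int v \dmu$. Hence $v \in \mathcal{A}_{\alpha}$ and \eqref{eq:sum} holds.

Let $x \in A_{1}$. At the time $n = N_{i} + m(N_{i}) - 1$ we have $w_{n}\T^{n}(v)(x) \geq 2^{-i}4^{i}$, so the upper limit is infinite. The lower limit is at least $\gamma_{\delta} \int v \dmu$ by Lemma~\ref{lem:lower}. For the opposite inequality, sum \eqref{eq:step} to get
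\[
\sum_{n=0}^{M} \T^{n}(v)(x) = \sum_{k=1}^{M+1} b_{k}U_{M+1-k} \leq \biggl( \int v \dmu \biggr) \sum_{n=0}^{M} u_{n}
\qquad (M \in \N).
\]
The series $\sum_{n} u_{n}$ diverges, so $\liminf_{n} \T^{n}(v)(x)/u_{n} \leq \int v \dmu$. As $w_{n}u_{n} \to \gamma_{\delta}$, this is the required inequality. Finally, by \eqref{eq:one} and $w_{n+1} \sim w_{n}$, the upper and lower limits at $1$ equal those at $t_{2} \in A_{1}$.
\end{proof}

\end{document}
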